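\documentclass[leqno,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\vv}{{\rm v}}

\begin{document}
\title{Crofton formulae for products in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Crofton formula for products, due to Akhiezer and Kazarnovskii, counts intersection points and so applies to submanifolds of one dimension only. We extend it to compact submanifolds of every dimension, with the Euler characteristic in place of the number of points. The answer is determined by the Crofton formulae of the factors, with no condition on the position of the submanifold. For classical Crofton data it is expressed by mixed Lipschitz--Killing curvatures, for which we give an explicit intrinsic integral.
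\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Consider smooth manifolds $Y$ and $\Gamma$, a measure $\mu$ on $\Gamma$ with positive smooth density $\Phi$, and a smooth submanifold $X\subset Y\times\Gamma$ of codimension $n$. We call $\{Y,\Gamma,\mu\}$ {\it Crofton data of codimension $n$} if the projection $p:X\to Y$ is a proper submersion, and we write $Y_\gamma=\{y\mid (y,\gamma)\in X\}$. This is the setting of D.\,Akhiezer and B.\,Kazarnovskii \cite{AK}, except that we require nothing of the projection $q:X\to\Gamma$.

For an $n$-dimensional submanifold $M\subset Y$, the average of $\#(M\cap Y_\gamma)$ is the integral over $M$ of the Crofton density. The main theorem of \cite{AK} says that the Crofton density of a product of data is the product of the Crofton densities in the ring of normal densities. Our aim is to remove the restriction $\dim M=n$. For a compact submanifold $M$ of any dimension, possibly with boundary, and more generally for a map $f:P\to Y$ of a compact manifold, put
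\begin{equation}\label{val}
\varphi(M)=\int_\Gamma\chi(M\cap Y_\gamma)\,d\mu,\qquad
\varphi(P,f)=\int_\Gamma\chi(f^{-1}Y_\gamma)\,d\mu .
\end{equation}
The function $M\mapsto\varphi(M)$ on smooth compact submanifolds is the {\it Crofton valuation} of the data. It carries more information than the Crofton density. For instance, planes and unit spheres in $\R^3$ have proportional Crofton densities, but their valuations on a ball of radius $r$ grow like $r$ and $r^3$.

There are three lines of earlier work close to ours. The product theorem of \cite{AK} has counterparts in the zonoid algebra \cite{BBLM} and, for zero sets of random fields, in the work of L.\,Mathis and M.\,Stecconi \cite{MS}. These treat volumes and other first-order invariants of intersections. Next, S.\,Alesker's product of smooth valuations computes average Euler characteristics of intersections, see \cite{AB},\,\cite{Fu2}. This covers the classical data if all projections of $M$ to the factors are immersions. But an exterior product of smooth valuations is only a generalized valuation, and its restriction to $M$ is defined under transversality assumptions, see \cite{Al},\,\cite{BL}. Finally, the Gaussian kinematic formula \cite{AT} treats independent fields inducing one and the same metric. Extensions to proportional metrics and to two metrics in dimension three are given in \cite{PTV} and \cite{PS}.

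To state the results we need two objects defined in Sect.\,\ref{prelim}. The data determine a measure $\nu_y$ on the 2-jets at $y$ of local equations $u=0$ of those $Y_\gamma$ which pass through $y$. For a map $w$ from a Riemannian manifold $(P,h)$ to $\R^n$, we denote by $\K_h(w)$ the Gauss--Bonnet integrand of the fibers of $w$, multiplied by $|dw_1\wedge\ldots\wedge dw_n|$. Our first theorem gives a meaning to (\ref{val}).

\begin{theorem}\label{T1}
Let $P$ be a compact manifold of dimension $d\ge n$ and let $f:P\to Y$ be of class $C^{d-n+1}$. The integral $\varphi(P,f)$ converges absolutely and is continuous in $f$ in the $C^{d-n+1}$ topology. If $\partial P=\emptyset$, then for any Riemannian metric $h$ on $P$
\begin{equation}\label{local}
\varphi(P,f)=\int_P\int\K_h(u\circ f)(z)\,d\nu_{f(z)}(u)\,d\vol_h(z).
\end{equation}
\end{theorem}

\noindent
For even $d-n>0$, convergence can fail in every class $C^{d-n,\alpha}$ with $\alpha<1$, even for a submanifold of a product of Euclidean spaces (Prop.\,\ref{sharp}).

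Let ${\mathfrak v}(Y)$ be the linear span of all Crofton valuations on $Y$. The main result is the following product theorem.

\begin{theorem}\label{T2}
Let $\{Y_i,\Gamma_i,\mu_i\}$, $i=1,2$, be Crofton data of codimensions $n_i$ with valuations $\varphi_i$, let $\varphi$ be the valuation of their product, and put $n=n_1+n_2$. Let $M\subset Y_1\times Y_2$ be any compact submanifold of dimension $d\ge n$ and class $C^{d-n+1}$.

{\rm (i)} The number $\varphi(M)$ depends on the data only through the values of $\varphi_1$ on submanifolds of $Y_1$ of dimension $\le d-n_2$ and the values of $\varphi_2$ on submanifolds of $Y_2$ of dimension $\le d-n_1$.

{\rm (ii)} Intersection of families makes ${\mathfrak v}(Y)$ a commutative ring, and taking preimages makes this ring contravariant under all smooth maps. If $\pi_i$ are the projections of $Y_1\times Y_2$, then
$$\varphi=\pi_1^*\varphi_1\cdot\pi_2^*\varphi_2 .$$

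{\rm (iii)} If $\partial M=\emptyset$, then for any Riemannian metric $h$ on $M$
$$\varphi(M)=\int_M\iint\K_h(u_1\circ\pi_1,u_2\circ\pi_2)\,d\nu_{1,y_1}(u_1)\,d\nu_{2,y_2}(u_2)\,d\vol_h(y_1,y_2).$$
\end{theorem}

\noindent
For $d=n$ the density integrated in (iii) is $|du_1\wedge du_2|=|du_1|\cdot|du_2|$, and we recover the formula of Theorem 2 of \cite{AK}. Assertions (i) and (ii) do not follow from (iii), because $\varphi_i$ does not determine $\nu_{i,y}$. Nor do they follow from Fubini's theorem alone. The slices $M\cap(Y_1\times Y_{\gamma_2})$ project to $Y_1$ with arbitrary singularities, and their dimension may exceed $\dim Y_1$.

The classical Crofton valuations are linear combinations of the Lipschitz--Killing curvatures $V_{k,g}$ of a Riemannian metric $g$. We normalize $V_{k,g}$ to be the volume on $k$-dimensional submanifolds. Call a non-negative quadratic form {\it induced} if it is the pull-back of a Riemannian metric under a smooth map. In Sect.\,\ref{mixed} we attach to induced forms $g_1,\ldots,g_k$ a {\it mixed Lipschitz--Killing curvature} $V_{g_1,\ldots,g_k}$. Write $\vv_k$ for the volume of the $k$-dimensional unit ball.

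\begin{theorem}\label{T3}
{\rm (i)} The number $V_{g_1,\ldots,g_k}(M)$ depends only on the restrictions of the forms to $M$ and is computed by the integral {\rm (\ref{explicit})}. It equals $V_{k,g}(M)$ if all $g_j$ coincide with a metric $g$. It equals the mixed Riemannian volume of \cite{AK} if $\dim M=k$.

{\rm (ii)} Suppose that Crofton data on Riemannian manifolds $(Y_i,g_i)$, $i=1,\ldots,m$, have valuations $\varphi_i=\sum_kC_{i,k}V_{k,g_i}$. Then the valuation of their product is given, on every smooth compact $M\subset Y_1\times\ldots\times Y_m$, by
$$\varphi(M)=\sum_{k_1,\ldots,k_m}C_{1,k_1}\cdots C_{m,k_m}\,
\frac{k!\,\vv_k}{(k_1!\,\vv_{k_1})\cdots(k_m!\,\vv_{k_m})}\,V_{g^*}(M).$$
Here $k=k_1+\ldots+k_m\le\dim M$, and the $k$-tuple $g^*$ contains $\pi_i^*g_i$ exactly $k_i$ times.
\end{theorem}

\noindent
When $\dim M$ is the codimension of the product, a single term survives, and this is Theorem 3 of \cite{AK}.

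Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sect.\,\ref{critical}, \ref{prod} and \ref{mixed}. In Sect.\,\ref{examples} we treat products of space forms and find the average Euler characteristic of the common zero set of $n$ random functions. The result is a smooth counterpart of A.\,Khovanskii's formula \cite{Kh} for complete intersections in a complex torus.

\section{Preliminaries}\label{prelim}

Manifolds are second countable, and smooth means $C^\infty$. A compact $C^k$ submanifold is regarded as a $C^k$ embedding of a smooth manifold. Compact manifolds may have boundary, and those without boundary are called closed.

\medskip\noindent
{\it Operations on Crofton data.}
The product of two data consists of the sets $Y_{\gamma_1}\times Y_{\gamma_2}$ with the measure $\mu_1\times\mu_2$. The preimage of data under a smooth map $F:Y'\to Y$ consists of the sets $F^{-1}Y_\gamma$ with the measure $\mu$. These are again Crofton data, since proper submersions are preserved by products and base change. The intersection of two data on $Y$ is the preimage of their product under the diagonal map. It consists of the sets $Y_{\gamma_1}\cap Y_{\gamma_2}$.

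We also use formal linear combinations of data, possibly of different codimensions. For them, $\int\ldots d\mu$ means the corresponding combination of integrals.

\medskip\noindent
{\it Regular parameters.}
Let $P$ be closed of dimension $d$, let $e=d-n\ge0$, and let $f\in C^{e+1}(P,Y)$. Since $p$ is a proper submersion,
$$Q_f=\{(z,\gamma)\in P\times\Gamma\mid f(z)\in Y_\gamma\}$$
is a closed $C^{e+1}$ manifold of dimension $\dim\Gamma+e$. The fibers of $Q_f\to\Gamma$ are the sets $Z_\gamma=f^{-1}Y_\gamma$. By Sard's theorem almost every $\gamma$ is a regular value. For such $\gamma$ the map $f$ is transversal to $Y_\gamma$, and $Z_\gamma$ is a closed manifold of dimension $e$. If $d<n$ and $f\in C^1$, then almost all $Z_\gamma$ are empty.

\medskip\noindent
{\it Doubling.}
If $\partial P\ne\emptyset$, take a smooth function $b\ge0$ which vanishes exactly on $\partial P$, with $db\ne0$ there. The closed manifold $\widehat P=\{(z,s)\in P\times\R\mid s^2=b(z)\}$ projects smoothly onto $P$. Let $\widehat f$ be the composition of this projection with $f$. For almost all $\gamma$, the set $Z_\gamma$ is a manifold with boundary $Z_\gamma\cap\partial P$, and $\widehat f^{-1}Y_\gamma$ is its double. Hence
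\begin{equation}\label{double}
2\varphi(P,f)=\varphi(\widehat P,\widehat f)+\varphi(\partial P,f),
\end{equation}
and the same relation holds for the integrands. It will therefore suffice to consider maps of closed manifolds.

\medskip\noindent
{\it The Gauss--Bonnet integrand.}
Let $Z\subset\R^N$ be a closed $C^2$ submanifold of dimension $e$. Let $\zeta$ be a standard Gaussian normal vector at a point of $Z$, and ${\rm II}_\zeta$ the second fundamental form. Put
$$K=(2\pi)^{-e/2}\,\E\det{\rm II}_\zeta,\qquad K^+=(2\pi)^{-e/2}\,\E\,|\det{\rm II}_\zeta|.$$
The function $K$ is intrinsic, and $\int_ZK=\chi(Z)$. By \cite{CL}, $\int_ZK^+$ is the mean number of critical points of a height function with uniformly distributed direction. For $e=0$ we put $K=K^+=1$.

For $w:(P,h)\to\R^n$ we set $\K_h(w)=K\,|dw_1\wedge\ldots\wedge dw_n|$ at regular points of $w$, where $K$ refers to the fiber through the point, and $\K_h(w)=0$ elsewhere. The value at a point depends only on $h$ and the 2-jet of $w$.

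\medskip\noindent
{\it The measures $\nu_y$.}
Split $X$ into countably many Borel pieces, each lying in an open set where $X$ is given by a regular equation $u(y,\gamma)=0$ with values in $\R^n$. Since $p$ is a submersion, $d_\gamma u$ has rank $n$ on $X$. So $p^{-1}(y)$ carries the Gelfand--Leray density $\Phi/|d_\gamma u|$. Define $\nu_y$ as its image under $\gamma\mapsto j^2_yu(\cdot,\gamma)$. The inner integral in (\ref{local}) does not depend on these choices, since a change of equation multiplies $\K_h$ and the density by reciprocal factors.

\section{Critical points and Crofton valuations}\label{critical}

We deduce Theorem \ref{T1} from a proposition on critical points, which is also needed for the product theorem. If $\rho$ is a Morse function on a manifold $Z$, write
$$\N(\rho,Z;\psi)=\sum_x(-1)^{{\rm ind}\,x}\psi(x),\qquad \N^+(\rho,Z;\psi)=\sum_x|\psi(x)|,$$
where $x$ runs over the critical points. Let $L$ be a finite-dimensional vector space with a linear map to functions on a manifold. We call $L$ {\it ample} if the differentials of these functions span every cotangent space.

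\begin{proposition}\label{count}
Let $Q$ be a $C^{e+1}$ manifold without boundary, of dimension $\dim\Gamma+e$, $e\ge0$. Let $L$ be an ample space of $C^{e+1}$ functions on $Q$, and let $\psi\in C_c(Q)$, $\omega\in C_c(L)$. For $C^{e+1}$ maps $q:Q\to\Gamma$ and $\rho:Q\to\R$, and for almost all $(\ell,\gamma)\in L\times\Gamma$, the fiber $q^{-1}(\gamma)$ is regular and $\rho+\ell$ is a Morse function on it. The integrals
\begin{align*}
I(q,\rho)&=\iint\omega(\ell)\,\N(\rho+\ell,q^{-1}(\gamma);\psi)\,d\mu\,d\ell,\\
I^+(q,\rho)&=\iint|\omega(\ell)|\,\N^+(\rho+\ell,q^{-1}(\gamma);\psi)\,d\mu\,d\ell
\end{align*}
are finite, and they are continuous in $(q,\rho)$ for $C^{e+1}$ convergence on compact sets.
\end{proposition}

\noindent
{\it Proof of Theorem \ref{T1}.}
By (\ref{double}) we may assume that $P$ is closed. Choose a smooth map $f_0$ which is $C^0$-close to $f$, a Riemannian metric on $Y$, and an Ehresmann connection for $p$. For $f'$ near $f$, parallel transport along the short geodesic from $f_0(z)$ to $f'(z)$ identifies $Q_{f_0}$ with $Q_{f'}$. The projection $Q_{f'}\to\Gamma$ becomes a map $q_{f'}:Q_{f_0}\to\Gamma$, which depends continuously on $f'$ in the $C^{e+1}$ topology. Take any ample $L$ on $Q_{f_0}$, $\psi=1$ and $\int\omega=1$. By Morse theory $\varphi(P,f')=I(q_{f'},0)$. This proves convergence and continuity.

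Now embed $(P,h)$ isometrically in $\R^N$. The height functions on $P$, together with an ample space of functions on $\Gamma$, form an ample space on $Q_f$. The functions on $\Gamma$ are constant on each $Z_\gamma$. So Prop.\,\ref{count}, with a weight $\omega$ that is radial on $\R^N$, gives $\int_\Gamma\int_{Z_\gamma}K^+\,d\mu<\infty$.

Integrate $\K_h(u\circ f)$ over $Q_f$ against the Gelfand--Leray density $(\vol_h\otimes\Phi)/|d\,u(f(z),\gamma)|$. The integrand vanishes at critical points of $Q_f\to\Gamma$. Fibering the remaining part over $\Gamma$, we get $\int_\Gamma\int_{Z_\gamma}K\,d\mu=\varphi(P,f)$, and the convergence is absolute since $|K|\le K^+$. Fibering $Q_f$ over $P$, we get the right-hand side of (\ref{local}).
\hfill$\square$

\medskip
The proof of Prop.\,\ref{count} rests on two lemmas. The idea of replacing a map by its Taylor polynomials on small cubes and applying Bezout's theorem is due to Y.\,Yomdin, who used it to bound Betti numbers of fibers \cite{Yo}.

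\begin{lemma}\label{bezout}
Let $W=W_0+W_1:[-1,1]^N\to\R^N$, where $W_0$ is a polynomial map of degree $\le D$ and $\|W_1\|_{C^1}\le A$. Then
$\int_{\{|W|\le A\}}|\det dW|\le C(N,D,A)$.
\end{lemma}

\begin{proof}
The determinant is a sum of minors of $dW_0$, including the empty one, with bounded coefficients. Up to sign, each minor is the Jacobian of a polynomial map to $\R^N$ whose components are some components of $W_0$ and some coordinates. This map sends $\{|W|\le A\}$ into a ball whose radius depends only on $A$ and $N$. By Bezout's theorem, the number of non-degenerate preimages of any point is bounded in terms of $D$ and $N$. Apply the area formula.
\end{proof}

Let $e\ge1$ and $B_0=[0,1]^{m+e}$. For $F:B_0\to\R^m$ and $\rho:B_0\to\R$ put
$$J=dF_1\wedge\ldots\wedge dF_m,\qquad G(x,\lambda)=\lambda\cdot dF(x)-d\rho(x),\qquad\Psi=(F,G),$$
where $\lambda\in\R^m$. Thus $\Psi$ maps $B_0\times\R^m$ to $\R^m\times\R^{m+e}$. Since $|J|$ is the product of the singular values of $dF$,
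\begin{equation}\label{sing}
|\lambda|\,|J|\le\|dF\|^{m-1}\,|\lambda\cdot dF|.
\end{equation}

\begin{lemma}\label{tail}
Let ${\mathcal F}\subset C^{e+1}(B_0,\R^m)$ be compact and let $A>0$. The integral of $|\det d\Psi|$ over the set $\{0<|J|\le\varepsilon,\ |\lambda\cdot dF|\le A\}$ tends to $0$ as $\varepsilon\to0$, uniformly for $F\in{\mathcal F}$ and $\|\rho\|_{C^2}\le A$.
\end{lemma}

\begin{proof}
Constants $C$ depend only on $m,e,{\mathcal F},A$. Fix $\eta>0$ and put $\varepsilon_j=\eta\,2^{-je}$. A cube of level $j$ is a closed dyadic cube $B\subset B_0$ of side $r=2^{-j}$. Let $T$ and $T'$ be the Taylor polynomials of degree $e$ of $dF$ and $J$ at the center of $B$. The derivatives of order $e$ of $dF$ and $J$ are equicontinuous for $F\in{\mathcal F}$. So there is $j_0$, independent of $F$, such that on every cube of level $j\ge j_0$
\begin{equation}\label{taylor}
|dF-T|+r\,|d(dF-T)|\le\varepsilon_j,\qquad|J-T'|\le\varepsilon_{j+1}/4 .
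\end{equation}
Call such a cube {\it active} if it contains a point $x$ with $\varepsilon_{j+1}<|J(x)|\le\varepsilon_j$. Let $E_B$ be the set of pairs $(x,\lambda)$ where $x\in B$ is such a point and $|\lambda\cdot dF(x)|\le A$. The sets $E_B$ cover the domain of integration for $\varepsilon\le\varepsilon_{j_0}$.

We first estimate the contribution of one cube. On $E_B$ the coefficients of $J$ are at most $\varepsilon_j$, so
$$|\det d\Psi|\le\varepsilon_j\sum_I|\det d(x_I,G)|,$$
where $x_I$ runs over the $m$-tuples of coordinates. By (\ref{sing}), $|\lambda|\le C/\varepsilon_j$ on $E_B$. Rescale $B\times[-C/\varepsilon_j,C/\varepsilon_j]^m$ to the cube $[-1,1]^{2m+e}$. In the new variables $\lambda\cdot T$ is a polynomial of degree $\le e+1$, and by (\ref{taylor}) the $C^1$ norm of $G-\lambda\cdot T$ is at most $C$. Also $|G|\le C$ on $E_B$. Apply Lemma \ref{bezout} to the map formed by $G$ and the rescaled coordinates $x_I$. We obtain
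\begin{equation}\label{cube}
\int_{E_B}|\det d\Psi|\le C\varepsilon_jr^m=C\eta\,\vol(B).
\end{equation}

It remains to bound the total volume of the active cubes of all levels. If $B$ is active of level $j$, then $\max_B|T'|\ge\frac34\varepsilon_{j+1}$. By Markov's inequality for polynomials, there is $s=s(m,e)$ such that $|T'|\ge\frac23\max_B|T'|$ on some cube $B'\subset B$ of level $j+s$. Hence $|J|\ge\varepsilon_{j+1}/4$ on $B'$. An active cube of level $\ge j+s+4$ contains a point where $|J|\le\varepsilon_{j+1}/8$. It is therefore not contained in $B'$, and so it misses the interior of $B'$. Thus no point lies in the interiors of more than $s+4$ cubes $B'$, and
$$\sum_{B\ {\rm active}}\vol(B)\le2^{s(m+e)}(s+4).$$
By (\ref{cube}), our integral is at most $C\eta$ for $\varepsilon\le\varepsilon_{j_0}$.
\end{proof}

\noindent
{\it Proof of Prop.\,\ref{count}.}
Almost all fibers are regular by Sard's theorem. For $e=0$ the area formula gives $I=\int\omega\cdot\int_Q\psi\,q^*\Phi$, and similarly for $I^+$, so the assertion is clear.

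Let $e\ge1$ and $m=\dim\Gamma$. By a partition of unity, we may assume that $\psi$ is supported in a coordinate cube whose coordinates $x_1,\ldots,x_{m+e}$ belong to $L$. We may also assume that $q$ and all nearby maps send this cube into one chart of $\Gamma$. In these charts write $F$ for $q$ and $\Phi(t)\,dt$ for $\mu$. Split $\ell=a\cdot x+\ell'$, where $\ell'$ lies in a fixed complement, and form $G$ and $\Psi$ with $\rho+\ell'$ in place of $\rho$.

By the Lagrange rule, the critical points of $\rho+\ell$ on a regular fiber $F^{-1}(t)$ correspond bijectively to the solutions of $\Psi(x,\lambda)=(t,a)$. At such a point $\det d\Psi=\pm|J|^2\det H$, where $H$ is the Hessian on the fiber and the sign depends only on $m$ and $e$. The critical values of the $C^1$ map $\Psi$ form a null set, which gives the Morse property. The area formula yields
$$I(q,\rho)=\pm\iiint\omega(G,\ell')\,\psi(x)\,\Phi(F(x))\,\det d\Psi\;dx\,d\lambda\,d\ell',$$
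and $I^+$ is the integral of the absolute value of the same integrand.

Let $(q,\rho)$ run through a convergent sequence. The integrands converge uniformly on $\{|\lambda|\le R\}$ for every $R$. They vanish unless $\ell'$ lies in a fixed compact set, $J\ne0$, and $|\lambda\cdot dF|\le A$ with a fixed $A$. If in addition $|\lambda|>R$, then $|J|\le C/R$ by (\ref{sing}). By Lemma \ref{tail}, the integrals of the absolute values over $\{|\lambda|>R\}$ tend to $0$ uniformly as $R\to\infty$. This proves finiteness and continuity.
\hfill$\square$

\section{Product theorem}\label{prod}

The essential point in Theorem \ref{T2} is that the values of $\varphi$ on submanifolds determine its values on all maps.

\begin{proposition}\label{key}
Suppose that the valuation $\varphi$ of a linear combination of Crofton data on $Y$ vanishes on all smooth compact submanifolds of dimension $\le d$. Then $\varphi(P,f)=0$ for every smooth map $f:P\to Y$ of a compact manifold of dimension $\le d$.
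\end{proposition}

\noindent
{\it Proof of Theorem \ref{T2}.}
Let $f=(f_1,f_2):P\to Y_1\times Y_2$ be smooth and $\dim P=d$. By Theorem \ref{T1} we may apply Fubini's theorem, which gives
\begin{equation}\label{fubini}
\varphi(P,f)=\int_{\Gamma_2}\varphi_1(f_2^{-1}Y_{\gamma_2},f_1)\,d\mu_2 .
\end{equation}
Almost all $f_2^{-1}Y_{\gamma_2}$ are compact manifolds of dimension $d-n_2$. Replace the first data by data whose valuation agrees with $\varphi_1$ in dimensions $\le d-n_2$. Prop.\,\ref{key}, applied to the difference, shows that (\ref{fubini}) does not change. The same holds for the second factor. Smooth maps are dense in $C^{d-n+1}(P,Y_1\times Y_2)$, so (i) follows from the continuity in Theorem \ref{T1}.

Formal linear combinations of data on $Y$, taken up to isomorphism, form a commutative ring under intersection. Taking preimages is a ring homomorphism. Suppose a combination has zero valuation. By Prop.\,\ref{key}, so does its preimage under any smooth map. By Prop.\,\ref{key} and (\ref{fubini}) with $f_1=f_2$, so does its intersection with any data. Both operations therefore descend to ${\mathfrak v}(Y)$. Since $Y_{\gamma_1}\times Y_{\gamma_2}=\pi_1^{-1}Y_{\gamma_1}\cap\pi_2^{-1}Y_{\gamma_2}$, we get (ii).

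For the product data use the equations $u=(u_1,u_2)$. The Gelfand--Leray densities multiply, so $\nu_{(y_1,y_2)}$ is the image of $\nu_{1,y_1}\times\nu_{2,y_2}$. Now (iii) follows from (\ref{local}).
\hfill$\square$

\medskip
To prove Prop.\,\ref{key}, we first show that the vanishing of $\varphi$ forces critical points to cancel locally. For smooth valuations, a related local statement is the kernel theorem of A.\,Bernig and L.\,Br\"ocker \cite{BB}. Our valuations need not be smooth, and we argue directly.

\begin{lemma}\label{cancel}
Consider a linear combination of Crofton data on a manifold $S$. Suppose its valuation $\varphi$ vanishes on all compact domains with smooth boundary in a relatively compact open set $U$. Let $\sigma\in C^\infty(S)$ and $\psi\in C_c^\infty(U)$, and let $L$ be an ample space of smooth functions on $S$. Then
$$\int\N(\sigma+\ell,S_\gamma;\psi)\,d\mu=0\quad\text{for almost all }\ell\in L.$$
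\end{lemma}

\begin{proof}
Replace $S$ by $U$, and change $\sigma$ away from ${\rm supp}\,\psi$ so that it becomes proper and bounded below. The functions from $L$ are bounded on $U$. Hence every $\sigma_{\ell,s}=\sigma+\ell+s\psi$ is proper and bounded below. Fix $\omega\in C_c(L)$ and put
$$H(s)=\iint\omega(\ell)\,\N(\sigma_{\ell,s},S_\gamma;\psi)\,d\mu\,d\ell .$$
We must show that $H(0)=0$.

Apply Prop.\,\ref{count} to $q:X\to\Gamma$, enlarging $L$ by functions of $\gamma$. It shows that $H$ is continuous and that the corresponding integral of $\N^+$ is bounded for $0\le s\le1$. It also shows that, for fixed $s$ and almost all $\ell$, the number of critical points of $\sigma_{\ell,s}$ on $S_\gamma$ lying in any given compact set is $\mu$-integrable.

Choose $\beta\in C_c^\infty(\R)$ such that $\beta'(\sigma_{\ell,s})=1$ on ${\rm supp}\,\psi$ for all $\ell\in{\rm supp}\,\omega$ and $0\le s\le1$. If $\sigma_{\ell,s}$ is a Morse function on $S_\gamma$, then
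$$b(\ell,\gamma,s):=\N(\sigma_{\ell,s},S_\gamma;\beta\circ\sigma_{\ell,s})=-\int_\R\beta'(c)\,\chi(S_\gamma\cap\{\sigma_{\ell,s}\le c\})\,dc .$$
Almost all sets $\{\sigma_{\ell,s}\le c\}$ are compact domains with smooth boundary. So, for fixed $s$ and almost all $\ell$, Fubini's theorem gives
\begin{equation}\label{zero}
\int b(\ell,\gamma,s)\,d\mu=-\int_\R\beta'(c)\,\varphi(\{\sigma_{\ell,s}\le c\})\,dc=0 .
\end{equation}

Fix a regular $\gamma$ and $0<s_1\le1$. Since $L$ is ample, for almost all $\ell$ the set
$${\mathcal C}=\{(y,s)\in S_\gamma\times\R\mid d_y(\sigma_{\ell,s}|_{S_\gamma})=0\}$$
is a transversally cut out curve, and $\sigma_{\ell,0}$, $\sigma_{\ell,s_1}$ are Morse on $S_\gamma$. As the zero set of a section of $T^*S_\gamma$ over $S_\gamma\times\R$, this curve has a canonical orientation. At a non-degenerate critical point, $ds$ has the sign $(-1)^{\rm ind}$ with respect to it. Along ${\mathcal C}$ the differential of $\sigma_{\ell,s}(y)$ is $\psi\,ds$. The function $\beta(\sigma_{\ell,s}(y))$ has compact support on ${\mathcal C}\cap\{0\le s\le s_1\}$. For $\ell\in{\rm supp}\,\omega$, Stokes' theorem therefore gives
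$$b(\ell,\gamma,s_1)-b(\ell,\gamma,0)=\int_{{\mathcal C}\cap\{0\le s\le s_1\}}\psi\,ds=\int_0^{s_1}\N(\sigma_{\ell,s},S_\gamma;\psi)\,ds .$$
Integrate against $\omega\,d\mu\,d\ell$ and use (\ref{zero}). We get $\int_0^{s_1}H(s)\,ds=0$ for all $s_1$, so $H(0)=0$.
\end{proof}

Let $P$ be closed, $\dim P=d$ and $\dim Y=N$. For smooth $f:P\to Y$ and $\rho:P\to\R$ define $S(f,\rho)\subset P$ as follows. If $d\le N$, it is the set of points where $f$ is an immersion. If $d>N$, it is the set of points where $f$ is a submersion and the restriction of $\rho$ to the fiber of $f$ has a non-degenerate critical point. In both cases $S(f,\rho)$ is a submanifold of dimension $\min(d,N)$, and $f$ immerses it in $Y$. It does not change if a function pulled back from $Y$ is added to $\rho$.

\begin{lemma}\label{generic}
Fix finitely many Crofton data on $Y$ and an ample space $L$ of smooth functions on $Y$. Every smooth map $P\to Y$ can be $C^\infty$-approximated by maps $f$ for which there is $\rho\in C^\infty(P)$ with the following properties, for almost all $\ell\in L$.

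{\rm (a)} For almost all $\gamma$, the function $\rho+\ell\circ f$ is Morse on $f^{-1}Y_\gamma$, and all its critical points lie in $S(f,\rho)$.

{\rm (b)} The number of these critical points is $\mu$-integrable.
\end{lemma}

\begin{proof}
Embed $P$ and $Y$ in Euclidean spaces. Add to the given map a small polynomial map $a$ of degree $\le2$, and retract to $Y$. Call the result $f_a$. Let $\rho$ range over the polynomials of degree $\le2$, and let $A$ be the manifold of pairs $(a,\rho)$. For every $\ell$ the map
$$P\times A\to J^2(P,Y\times\R),\qquad(z,a,\rho)\mapsto j^2_z(f_a,\rho+\ell\circ f_a),$$
is a submersion.

Fix $\ell$ and a regular value $\gamma$ of $q$. Let ${\mathcal S}$ be the set of jets $j_z^2(f,\rho)$ such that $f(z)\in Y_\gamma$, the map $f$ is transversal to $Y_\gamma$ at $z$, and $z$ is critical for $\rho$ on $f^{-1}Y_\gamma$. If non-empty, ${\mathcal S}$ is a submanifold of codimension $n+(d-n)=d$. Call a jet in ${\mathcal S}$ bad if this critical point is degenerate or if $z\notin S(f,\rho)$.

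The bad jets form a null set in ${\mathcal S}$. Indeed, $df_z$ ranges over an open set of linear maps, so it has maximal rank almost everywhere. Since $\ker df_z$ is tangent to $f^{-1}Y_\gamma$, the form $d\rho_z$ vanishes on it. The second derivatives of $\rho$ are unconstrained. So the Hessian on $f^{-1}Y_\gamma$ and, for $d>N$, the Hessian on the fiber of $f$ are non-degenerate almost everywhere.

The preimage of ${\mathcal S}$ in $P\times A$ is a manifold of dimension $\dim A$, and the preimage of the bad jets is null in it. Hence the projection of the latter to $A$ is null. Recall also that each $f_a$ is transversal to almost all $Y_\gamma$. By Fubini's theorem, (a) holds for almost all $(a,\rho,\ell)$. For fixed $a$ and $\ell$, property (b) holds for almost all $\rho$, by Prop.\,\ref{count} applied to $Q_{f_a}$. Thus almost every $(a,\rho)$ has the required properties.
\end{proof}

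\noindent
{\it Proof of Prop.\,\ref{key}.}
By (\ref{double}) we may assume that $P$ is closed, and we may take $d=\dim P$. By the continuity in Theorem \ref{T1}, we may assume that $f$ and $\rho$ are as in Lemma \ref{generic}. Put $S=S(f,\rho)$ and $\sigma=\rho|_S$. Give $S$ the preimage of the data, so that $S_\gamma=S\cap Z_\gamma$, where $Z_\gamma=f^{-1}Y_\gamma$. Since $f|_S$ is an immersion, $L$ is ample on $S$.

If $d\le N$, then $S$ is open in $P$, and we put $\iota=0$. If $d>N$, the Morse lemma with parameters gives coordinates $(y,w)$ near each point of $S$ in which
$$f(y,w)=y,\qquad\rho(y,w)=\sigma(y)-\sum_{i\le\iota}w_i^2+\sum_{i>\iota}w_i^2 .$$
Here $\iota$ is a locally constant function on $S=\{w=0\}$, and $Z_\gamma=\{y\in Y_\gamma\}$. In both cases it follows from (a) that $\rho+\ell\circ f$ has the same critical points on $Z_\gamma$ as on $S_\gamma$, and that the two indices differ by $\iota$. What matters is that $S$ and $\iota$ depend neither on $\gamma$ nor on $\ell$.

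Cover $S$ by countably many connected relatively compact open sets $U_j$ which $f$ embeds in $Y$. Take a partition of unity $\psi_j\in C_c^\infty(U_j)$, and let $\iota_j$ be the value of $\iota$ on $U_j$. For almost all $\ell$, Morse theory and (b) give
$$\varphi(P,f)=\int\N(\rho+\ell\circ f,Z_\gamma;1)\,d\mu
=\sum_j(-1)^{\iota_j}\int\N(\sigma+\ell\circ f,S_\gamma;\psi_j)\,d\mu .$$
The map $f$ takes every smooth compact domain in $U_j$ onto a submanifold of $Y$ of dimension $\le d$, on which $\varphi$ vanishes. By Lemma \ref{cancel}, all terms of the sum are zero for almost all $\ell$.
\hfill$\square$

\section{Mixed Lipschitz--Killing curvatures}\label{mixed}

Here we define $V_{g_1,\ldots,g_k}$ and prove Theorem \ref{T3}. Let $\tau\in{\mathfrak v}(\R^N)$ be the valuation of hyperplanes, with the invariant measure normalized so that $\tau$ is the length on curves. This measure is $\sqrt{\pi/2}$ times the image of the standard Gaussian measure in $\xi\in\R^N$ and the Lebesgue measure in $t\in\R$ under $(\xi,t)\mapsto\{\langle\xi,\cdot\rangle=t\}$.

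By Nash's theorem, any induced form $g$ is the pull-back of the Euclidean metric under a smooth map $F$ to some $\R^N$. We put
\begin{equation}\label{defV}
\tau_g=F^*\tau,\qquad V_{g_1,\ldots,g_k}=\frac{2^k}{k!\,\vv_k}\,\tau_{g_1}\cdots\tau_{g_k}.
\end{equation}
The next proposition shows that the choice of the maps $F$ is immaterial. It uses Gaussian averages of double forms as in \cite{AT}, written with the Berezin integral as in \cite{MQ}.

Let $(P,h)$ be a Riemannian manifold of dimension $d$. Fix normal coordinates at $z\in P$. Consider the complex exterior algebra with generators $\theta^a,\bar\theta^a$, $1\le a\le d$, and let $\Tr$ denote the coefficient of $\theta^1\bar\theta^1\cdots\theta^d\bar\theta^d$. For a quadratic form $g$ on $P$ and $v\in\R^d$, define the following even elements, with all coefficients evaluated at $z$:
\begin{gather*}
\widehat g=\sum_{a,b}g_{ab}\,\theta^a\bar\theta^b,\qquad
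A_c=\frac12\sum_{a,b}(\partial_ag_{bc}+\partial_bg_{ac}-\partial_cg_{ab})\,\theta^a\bar\theta^b,\\
S_g=-\sum_{a,b,c,c'}\partial_c\partial_{c'}g_{ab}\,\theta^a\bar\theta^b\theta^c\bar\theta^{c'},\qquad
\Lambda_g=S_g+2i\sum_cA_cv^c-g(v,v),\\
B_g=\sum_{c,c'}\bigl(A_c+i(gv)_c\bigr)\bigl(A_{c'}+i(gv)_{c'}\bigr)\,\theta^c\bar\theta^{c'}.
\end{gather*}

\begin{proposition}\label{formula}
Let $g_1,\ldots,g_k$ be induced forms on a closed manifold $P$ of dimension $d\ge k$, and let $h$ be any Riemannian metric on $P$. Then $V_{g_1,\ldots,g_k}(P)$ equals
\begin{equation}\label{explicit}
\frac{(2\pi)^{k/2-d}}{k!\,\vv_k}\int_P\int_{\R^k}\int_{\R^d}
\Tr\Bigl[e^{\Lambda_h/2}\prod_{j=1}^ke^{\lambda_j^2\Lambda_{g_j}/2}\bigl(\widehat g_j+\lambda_j^2B_{g_j}\bigr)\Bigr]dv\,d\lambda\,d\vol_h .
\end{equation}
After the integration in $v$, the integral converges absolutely.
\end{proposition}

\begin{proof}
Let $F$ induce $g$. Denote its partial derivatives by subscripts and put $\widehat F=\sum F_{ab}\theta^a\bar\theta^b$. Differentiating $g_{ab}=\langle F_a,F_b\rangle$, we get $\langle\widehat F,F_c\rangle=A_c$. Next, multiply the identity
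$$\partial_c\langle F_{ab},F_{c'}\rangle=\langle F_{abc},F_{c'}\rangle+\langle F_{ab},F_{cc'}\rangle$$
by $\theta^a\bar\theta^b\theta^c\bar\theta^{c'}$ and sum. This monomial is skew in $a,c$ and in $b,c'$, so $\langle\widehat F,\widehat F\rangle=S_g$. For $W=\widehat F+i\,dF(v)$ it follows that
$$\langle W,W\rangle=\Lambda_g,\qquad\langle W,F_c\rangle=A_c+i(gv)_c .$$
Let $u=\langle\xi,F\rangle$ with standard Gaussian $\xi$, and write $\widehat u=\langle\xi,\widehat F\rangle$. From
$\E\,\xi_r\xi_se^{\lambda\langle\xi,W\rangle}=(\delta_{rs}+\lambda^2W_rW_s)e^{\lambda^2\langle W,W\rangle/2}$ we obtain
\begin{equation}\label{gauss}
\E\bigl[\widehat{du^2}\,e^{\lambda(\widehat u+i\,du(v))}\bigr]=e^{\lambda^2\Lambda_g/2}(\widehat g+\lambda^2B_g).
\end{equation}

Now let $u=(u_1,\ldots,u_k):P\to\R^k$ be any smooth map, and put $J=|du_1\wedge\ldots\wedge du_k|$. We claim that
\begin{equation}\label{MQ}
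\K_h(u)=(2\pi)^{-d/2}\int_{\R^k}e^{-|\lambda\cdot du|^2/2}\,
\Tr\Bigl[e^{S_h/2}\prod_je^{\lambda_j\widehat u_j}\,\widehat{du_j^2}\Bigr]d\lambda,
\end{equation}
and that the same expression with the absolute value of the integrand is at most $K^+J$.

If $J=0$, then $\prod\widehat{du_j^2}=0$ and there is nothing to prove. Let $J\ne0$, and let $F$ be an isometric embedding of $(P,h)$. A Gaussian normal vector to the fiber of $u$ has the form $\zeta=\zeta'-\lambda\cdot\nabla u$. Here $\zeta'$ is a Gaussian normal vector to $P$, and $\lambda$ is independent of it, with density $(2\pi)^{-k/2}Je^{-|\lambda\cdot du|^2/2}$. The form ${\rm II}_\zeta$ is the restriction to $\ker du$ of $H=\langle\zeta',\partial^2F\rangle+\lambda\cdot\partial^2u$. In an orthonormal basis adapted to $\ker du$ one sees that
$$J^2\det(H|_{\ker du})=\Tr\Bigl[e^{\widehat H}\prod_j\widehat{du_j^2}\Bigr].$$
In normal coordinates the vectors $F_{ab}$ are normal to $P$, so $\E\,e^{\langle\zeta',\widehat F\rangle}=e^{S_h/2}$. Both claims now follow from the definitions of $K$ and $K^+$.

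Finally, let $F_j$ induce $g_j$ and take $u_j=\langle\xi_j,F_j\rangle$ with independent Gaussian $\xi_j$. By the Gauss--Bonnet and coarea formulae,
$$(\tau_{g_1}\cdots\tau_{g_k})(P)=(\pi/2)^{k/2}\,\E\int_{\R^k}\chi(u^{-1}(t))\,dt=(\pi/2)^{k/2}\,\E\int_P\K_h(u)\,d\vol_h .$$
The quantity $\int_PK^+J=\int_{\R^k}\int_{u^{-1}(t)}K^+\,dt$ is continuous in $(\xi_1,\ldots,\xi_k)$ by Prop.\,\ref{count}. It is positively homogeneous of degree 1 in each $\xi_j$, so its expectation is finite. We may therefore insert (\ref{MQ}) and take the expectation first. Write
$$e^{-|\lambda\cdot du|^2/2}=(2\pi)^{-d/2}\int_{\R^d}e^{-|v|^2/2+i\lambda\cdot du(v)}\,dv$$
and note that $\Lambda_h=S_h-|v|^2$. The expectation splits into $k$ factors, each given by (\ref{gauss}). Together with (\ref{defV}), this yields (\ref{explicit}).
\end{proof}

\noindent
{\it Proof of Theorem \ref{T3}.}
For closed $M$, the first assertion of (i) is Prop.\,\ref{formula}. If $M$ has boundary, use (\ref{double}) and apply that proposition to the pull-backs of the forms to $\widehat M$ and $\partial M$. In dimensions below $k$ the value is zero. In particular, $\tau_g$ depends only on $g$, and $f^*\tau_g=\tau_{f^*g}$ for every smooth map $f$.

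For $\dim M=k$, the number $(\tau_{g_1}\cdots\tau_{g_k})(M)$ is an average number of intersection points. By \cite[Prop.\,6.2]{AK} it is $k!\,\vv_k/2^k$ times the mixed Riemannian volume.

The intersection of $k$ independent hyperplanes is distributed by an invariant measure on flats of codimension $k$. By the classical Crofton formula for the Euler characteristic \cite{Fe},\,\cite{Sa}, $\tau^k$ is thus a multiple of the $k$-th Lipschitz--Killing curvature. Evaluating on $k$-dimensional submanifolds, we find
\begin{equation}\label{power}
V_{k,g}=\frac{2^k}{k!\,\vv_k}\,\tau_g^k
\end{equation}
for every metric $g$. This completes (i).

By Theorem \ref{T2}(ii) and (\ref{power}),
$$\varphi=\prod_i\pi_i^*\varphi_i=\prod_i\sum_{k_i}C_{i,k_i}\,\frac{2^{k_i}}{k_i!\,\vv_{k_i}}\,\tau_{\pi_i^*g_i}^{k_i}.$$
Expanding the product and using (\ref{defV}), we get (ii).
\hfill$\square$

\section{Examples}\label{examples}

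We apply the theorems to space forms and to systems of random equations. Then we compute one mixed curvature in closed form and test the smoothness assumption.

\medskip\noindent
{\it The product of space forms.}
Let $(Y,g)$ be a Euclidean space, a sphere or a hyperbolic space, of curvature $\kappa$. Normalize the invariant measure on totally geodesic hypersurfaces so that their valuation is the length on curves. This valuation is
$$\tau_g\,(1+\kappa\tau_g^2/\pi^2)^{-1/2},$$
see \cite{Fu1}, where the generator is $t=2\tau_g/\pi$. The power series terminates, and its terms are given by (\ref{power}). On totally geodesic submanifolds of codimension $n$ we use the invariant measure obtained by intersecting $n$ hypersurfaces. Theorem \ref{T2}(ii) gives the following.

\begin{corollary}
Let $(Y_i,g_i)$ be such spaces, of curvatures $\kappa_i$, with totally geodesic submanifolds of codimensions $n_i$. Put $\tau_i=\tau_{\pi_i^*g_i}$. Then the valuation of the product data on $Y_1\times\ldots\times Y_m$ is
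$$\varphi=\prod_{i=1}^m\tau_i^{n_i}\,(1+\kappa_i\tau_i^2/\pi^2)^{-n_i/2}.$$
\end{corollary}

\noindent
By (\ref{fubini}), the average of $V_{j,h}(M\cap Y_\gamma)$ is $(V_{j,h}\cdot\varphi)(M)$ for any metric $h$ on the product. So the average Lipschitz--Killing curvatures of the sections, including their volume, are also expressed by mixed curvatures of $M$.

\medskip\noindent
{\it Random complete intersections.}
Let $P$ be a closed manifold, and let $E_1,\ldots,E_n\subset C^\infty(P)$ be finite-dimensional Euclidean spaces, each without common zeros. The normalized evaluation map sends $P$ to the unit sphere of $E_i^*$. Let $g_i$ be the form it induces, which may be degenerate.

\begin{corollary}
If $f_i$ are independent and uniformly distributed on the unit spheres of $E_i$, then
$$\E\,\chi(\{f_1=\ldots=f_n=0\})=\Bigl(\prod_{i=1}^n\frac{\tau_{g_i}}{\sqrt{\pi^2+\tau_{g_i}^2}}\Bigr)(P).$$
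\end{corollary}

\begin{proof}
Great hyperspheres with the probability measure have the valuation $\tau_g(\pi^2+\tau_g^2)^{-1/2}$. Pull these valuations back to $P$ and multiply them by Theorem \ref{T2}(ii).
\end{proof}

\noindent
Khovanskii's formula \cite{Kh} has the same shape. There the factors are $\Delta_i/(1+\Delta_i)$, and monomials in the Newton polytopes $\Delta_i$ are read as normalized mixed volumes. For orthogonally invariant random polynomials all $g_i$ are proportional, and the average was found by P.\,B\"urgisser \cite{Bu}.

\medskip\noindent
{\it Conformal metrics.}
On a closed manifold, the first mixed curvature after the mixed volume is a mixed total scalar curvature.

\begin{proposition}
Let $(P,h)$ be closed of dimension $d=k+2$. Let $g_j=e^{2w_j}h$ and $w=w_1+\ldots+w_k$. Then
$$V_{g_1,\ldots,g_k}(P)=\frac1{4\pi}\int_Pe^w\Bigl({\rm Scal}_h+\frac{k+1}{k+2}\Bigl(|dw|^2+2\sum_j|dw_j|^2\Bigr)\Bigr)d\vol_h .$$
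\end{proposition}

\begin{proof}
In (\ref{explicit}), rescaling each $\lambda_j$ by $e^{w_j(z)}$ takes out the factor $e^w$. Counting degrees in $\theta$ shows that every term contains exactly two derivatives. By orthogonal invariance, the integral over $v$ is a combination of ${\rm Scal}_h$, $\Delta w_j$ and $\langle dw_i,dw_j\rangle$, $i\le j$, with coefficients depending only on $\lambda$. These invariants can take any values in an open set, so each coefficient is integrable. Integrating by parts and using the symmetry in $j$, we get
$$V_{g_1,\ldots,g_k}(P)=\frac1{4\pi}\int_Pe^w\Bigl(a\,{\rm Scal}_h+b\sum_j|dw_j|^2+c\sum_{i\ne j}\langle dw_i,dw_j\rangle\Bigr)d\vol_h$$
with constants $a,b,c$ depending only on $k$. If all $w_j$ equal $w_1$, the left-hand side is
\begin{equation}\label{yamabe}
\frac1{4\pi}\int_P{\rm Scal}_{g_1}\,d\vol_{g_1}=\frac1{4\pi}\int_Pe^{kw_1}\bigl({\rm Scal}_h+k(k+1)|dw_1|^2\bigr)d\vol_h .
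\end{equation}
Hence $a=1$ and $b+(k-1)c=k+1$.

Next let $P\subset\R^{d+1}$ be a hypersurface with a planar piece, let $w_1$ be supported in that piece, and let the other $w_j$ be zero. By (\ref{fubini}) and the three-dimensional case of (\ref{yamabe}), $(\tau_{g_1}\tau_h^{k-1}-\tau_h^k)(P)$ is the integral of $\frac1{2\pi}\int_Ze^{w_1}|d(w_1|_Z)|^2$ over the sections $Z$ of $P$ by $k-1$ hyperplanes. The mean of $|d(w_1|_Z)|^2$ over directions is $\frac3{k+2}|dw_1|^2$. By (\ref{power}), the mean volume measure of $Z$ is $(k+1)!\,\vv_k\,2^{-k-1}$ times that of $P$. This gives $b=3(k+1)/(k+2)$, and then $c=(k+1)/(k+2)$ for $k\ge2$.
\end{proof}

\noindent
{\it The smoothness assumption.}
Take $Y_1=\R$ with points and $Y_2=\R^{d+1}$ with flats of codimension $n-1$, both with invariant measures.

\begin{proposition}\label{sharp}
Let $e=d-n>0$ be even and let $0<\alpha<1$. There is a closed $d$-dimensional submanifold $M\subset Y_1\times Y_2$ of class $C^{e,\alpha}$ such that almost all its sections are transversal and have $\chi\ge0$, while $\varphi(M)=+\infty$.
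\end{proposition}

\begin{proof}
Let $P\subset\R^{d+1}$ be a smooth closed hypersurface containing a $d$-dimensional cube. Put $r_j=\delta j^{-1/(d-1+\alpha)}$. Since $\sum r_j^d<\infty$, for small $\delta$ the cube contains disjoint balls of radii $r_j$. Let $x_j$ be their centers. Take a smooth radial function $b$ which vanishes outside the unit ball and has negative radial derivative for $0<|x|<1$. Then
$$u(x)=\sum_jr_j^{e+\alpha}\,b\bigl((x-x_j)/r_j\bigr)$$
belongs to $C^{e,\alpha}(P)$. Let $M=\{(u(x),x)\mid x\in P\}$.

Almost every level set of $u$ is a finite union of round $(d-1)$-spheres. Hence almost every section of $M$ is a union of $e$-spheres, each with $\chi=2$. For $0<t<b(1/2)\,r_j^{e+\alpha}$, the level set $\{u=t\}$ contains a sphere of radius at least $r_j/2$ around $x_j$. The flats meeting it have measure at least $c\,r_j^{n-1}$. Therefore $\varphi(M)\ge c'\sum_jr_j^{d-1+\alpha}=\infty$.
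\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} R.\,J.\,Adler, J.\,E.\,Taylor, {\it Random fields and geometry}, Springer, 2007.

\bibitem{AK} D.\,Akhiezer, B.\,Kazarnovskii, {\it Crofton formulae for products}, arXiv:2011.04294.

\bibitem{Al} S.\,Alesker, {\it Valuations on manifolds and integral geometry}, Geom. Funct. Anal. {\bf 20} (2010).

\bibitem{AB} S.\,Alesker, A.\,Bernig, {\it The product on smooth and generalized valuations}, Amer. J. Math. {\bf 134} (2012).

\bibitem{BB} A.\,Bernig, L.\,Br\"ocker, {\it Valuations on manifolds and Rumin cohomology}, J. Differential Geom. {\bf 75} (2007).

\bibitem{BL} A.\,Bernig, V.\,Lebovici, {\it Operations on constructible functions and generalized valuations}, arXiv:2603.15303.

\bibitem{BBLM} P.\,Breiding, P.\,B\"urgisser, A.\,Lerario, L.\,Mathis, {\it Probabilistic intersection theory in Riemannian homogeneous spaces}, arXiv:2502.08256.

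\bibitem{Bu} P.\,B\"urgisser, {\it Average Euler characteristic of random real algebraic varieties}, C. R. Math. Acad. Sci. Paris {\bf 345} (2007).

\bibitem{CL} S.-S.\,Chern, R.\,K.\,Lashof, {\it On the total curvature of immersed manifolds}, I, Amer. J. Math. {\bf 79} (1957); II, Michigan Math. J. {\bf 5} (1958).

\bibitem{Fe} H.\,Federer, {\it Curvature measures}, Trans. Amer. Math. Soc. {\bf 93} (1959).

\bibitem{Fu1} J.\,H.\,G.\,Fu, {\it Algebraic integral geometry}, arXiv:1103.6256.

\bibitem{Fu2} J.\,H.\,G.\,Fu, {\it Intersection theory and the Alesker product}, arXiv:1408.4106.

\bibitem{Kh} A.\,G.\,Khovanskii, {\it Newton polyhedra and the genus of complete intersections}, Funct. Anal. Appl. {\bf 12} (1978).

\bibitem{MQ} V.\,Mathai, D.\,Quillen, {\it Superconnections, Thom classes, and equivariant differential forms}, Topology {\bf 25} (1986).

\bibitem{MS} L.\,Mathis, M.\,Stecconi, {\it Expectation of a random submanifold: the zonoid section}, arXiv:2210.11214.

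\bibitem{PTV} S.\,Panigrahi, J.\,Taylor, S.\,Vadlamani, {\it Kinematic formula for heterogeneous Gaussian related fields}, arXiv:1705.04643.

\bibitem{PS} F.\,Pistolato, M.\,Stecconi, {\it Expected Lipschitz--Killing curvatures for spin random fields and other non-isotropic fields}, arXiv:2406.04850.

\bibitem{Sa} L.\,A.\,Santal\'o, {\it Integral geometry and geometric probability}, Addison-Wesley, 1976.

\bibitem{Yo} Y.\,Yomdin, {\it Global bounds for the Betti numbers of regular fibers of differentiable mappings}, Topology {\bf 24} (1985).

\end{thebibliography}
\end{document}
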